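# An integral criterion for algebraic independence in the Grothendieck ring of varieties, and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We refine Naumann's cohomological criterion for algebraic independence by using Galois lattices. For families consisting of the affine line and products of elliptic curves and abelian varieties with large monodromy, we prove that the refined criterion is also necessary. We also find a relation between the affine line and any supersingular curve. In positive characteristic these converse results are, in general, modulo universal homeomorphisms.

## 1. Introduction

Let $k$ be a field of characteristic exponent $p$. We write $K_0(\mathrm{Var}_k)$ for the Grothendieck ring of varieties and put $\mathbb L=[\mathbb A^1]$. Identifying the source and target of every universal homeomorphism gives a quotient $K_0^{uh}(\mathrm{Var}_k)$, introduced by J. Nicaise and J. Sebag [NS] for motivic integration. The two rings coincide in characteristic zero.

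N. Naumann [Na] proved that smooth proper varieties over a finitely generated field have algebraically independent classes if the virtual Galois representations $H^1(-,\mathbb Q_l)$ do. He applied this to pairwise non-isogenous elliptic curves without complex multiplication over a number field. Over a finite field, he showed that two curves with dependent classes either have geometrically isogenous Jacobians or are both supersingular. He obtained no converse, and he left open the case of $\mathbb P^1$ and a supersingular elliptic curve.

In characteristic zero there are further independent families [KS], [LS]. The theorem of M. Larsen and V. Lunts [LL] is a strong tool for finding them, but it works modulo $\mathbb L$. Integral cohomology was used to distinguish classes by T. Ekedahl [Ek] and A. Efimov [Ef]. Assuming resolution of singularities, T. Annala, M. Satriano and E. Sundbo [ASS] constructed a Hodge measure in positive characteristic, which applies to curves of different genera. In the other direction, Ganz [Ga] recently derived relations from isomorphisms of permutation modules, see also [BL].

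We consider the following question. Given $X_1,\dots,X_n$, exactly when are $\mathbb L,[X_1],\dots,[X_n]$ algebraically independent?

In section 2 we replace the representations in Naumann's criterion by lattices (theorem 3). This is a short consequence of the theory of weight complexes.

The main result, theorem 5, is stated in subsection 3.1. Over an algebraically closed field it answers the question in $K_0^{uh}(\mathrm{Var}_k)$ for all products of elliptic curves and abelian varieties with large monodromy. For example, in characteristic zero, *$\mathbb L$ and the classes of elliptic curves $E_1,\dots,E_n$ are algebraically independent if and only if there is a prime $l$ such that no two of the $E_i$ are linked by an isogeny of degree prime to $l$.* The same holds in $K_0(\mathrm{Var}_k)$ for ordinary elliptic curves over $\overline{\mathbb F}_p$ (corollary 6).

Subsection 3.2 proves sufficiency by comparing norms on a highest weight space. Subsection 3.3 shows that a field-valued measure with transcendental value on $\mathbb L$ detects separable isogenies at no more than one prime. In subsection 3.4 we prove that a curve of positive genus is algebraically dependent with $\mathbb P^1$ in $K_0^{uh}(\mathrm{Var}_k)$ precisely when it is supersingular (theorem 12). Resolution of singularities in positive characteristic is not used.

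**Definition 1.** Elements $x_1,\dots,x_n$ of a commutative ring are *algebraically independent* if they satisfy no non-zero polynomial with coefficients in $\mathbb Z$.

Independence in $K_0^{uh}(\mathrm{Var}_{\bar k})$ implies independence in $K_0(\mathrm{Var}_k)$. One may always replace $\mathbb L$ by $[\mathbb P^1]$.

## 2. A motivic measure

### 2.1. General construction

Let $k_0$ be a finitely generated field and $l\ne p$ a prime. A *lattice* is a finite free $\mathbb Z_l$-module with a continuous action of the absolute Galois group of $k_0$. Let $R_l(k_0)$ be the Grothendieck ring of lattices, with relations coming from direct sums only. By the Krull–Schmidt theorem, lattices with the same class are isomorphic. We put
$$\lambda=[\mathbb Z_l(-1)],\qquad h(X)=[H^1(\overline X,\mathbb Z_l)].$$

**Proposition 2.** *There is a ring homomorphism $\mu_l:K_0^{uh}(\mathrm{Var}_{k_0})\to R_l(k_0)[T^{\pm1}]$ such that, for $X$ smooth and projective,*
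$$\mu_l([X])=\sum_i[H^i(\overline X,\mathbb Z_l)/\mathrm{torsion}]\,(-T)^i.$$

*Proof.* Pass to the perfect closure, which has the same Galois group, and use motives with coefficients in $\mathbb Z[1/p]$. We need two known facts. First, the motive with compact support $M^c(X)$ is geometric, has localization triangles and is compatible with products [Ke, chapter 5]. Second, the inclusion of Chow motives into geometric motives is an isomorphism on $K_0$ [Bo, §2].

These give a ring homomorphism from $K_0(\mathrm{Var}_{k_0})$ to $K_0$ of Chow motives, sending a smooth projective variety to its motive. In characteristic zero it is due to Gillet and Soulé [GS].

After stratification, a universal homeomorphism is a finite flat radicial map of smooth varieties. Push-forward and pull-back along such a map are inverse up to a power of $p$, so the homomorphism factors through $K_0^{uh}$. Finally, graded cohomology modulo torsion is additive on Chow motives, and multiplicative by the Künneth formula. ∎

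### 2.2. The criterion

**Theorem 3.** *Let $X_1,\dots,X_n/k_0$ be smooth, projective and geometrically connected. If $\lambda,h(X_1),\dots,h(X_n)$ are algebraically independent in $R_l(k_0)$, then so are $\mathbb L,[X_1],\dots,[X_n]$ in $K_0^{uh}(\mathrm{Var}_{k_0})$. The same holds with $\lambda$ and $\mathbb L$ omitted.*

*Proof.* Write a non-trivial relation as a polynomial in $\mathbb L$, of weight two, and the $1-[X_i]$, of weight one. Their images under $\mu_l$ are $\lambda T^2$ and $h(X_i)T+O(T^2)$. Hence the part of lowest weight is a non-trivial relation between $\lambda$ and the $h(X_i)$. ∎

This is the argument of [Na, §2.2]. The hypothesis is weaker than the one used there, because $R_l(k_0)$ maps to the ring of virtual $\mathbb Q_l$-representations.

From now on $k$ is algebraically closed, and $R_l=\varinjlim R_l(k_0)$, the limit being over the finitely generated subfields of $k$. The ring $K_0^{uh}(\mathrm{Var}_k)$ is the corresponding limit, so theorem 3 holds over $k$ with $R_l$ in place of $R_l(k_0)$.

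## 3. Algebraic independence

### 3.1. Abelian varieties

Write $A\sim_l B$ if there is an isogeny $A\to B$ of degree prime to $l$. This is an equivalence relation, and it implies $h(A)=h(B)$ in $R_l$. We call an abelian variety *supersingular* if it is zero or isogenous to a power of a supersingular elliptic curve.

**Definition 4.** i) An abelian variety has *large monodromy* if, for a model over a finitely generated field and every $l\neq p$, the Zariski closure of the image of Galois on $H^1(-,\mathbb Q_l)$ contains the symplectic group of a polarization.

ii) Abelian varieties $A_1,\dots,A_n$ are *$l$-independent* if a relation
$$Z\times\prod A_i^{a_i}\ \sim_l\ Z'\times\prod A_i^{b_i}$$
with $Z,Z'$ supersingular and $a_i,b_i\ge0$ forces $a_i=b_i$ for all $i$.

By theorems of Serre and Igusa, an elliptic curve with endomorphism ring $\mathbb Z$ has large monodromy.

**Theorem 5.** *For abelian varieties $A_1,\dots,A_n$ over $k$ consider the following conditions.*

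1) *For some prime $l\ne p$, the elements $\lambda,h(A_1),\dots,h(A_n)$ are algebraically independent in $R_l$.*
2) *The elements $\mathbb L,[A_1],\dots,[A_n]$ are algebraically independent in $K_0^{uh}(\mathrm{Var}_k)$.*
3) *For some prime $l\ne p$, the $A_i$ are $l$-independent.*

*Then $1)\Rightarrow2)\Rightarrow3)$. If every $A_i$ is a product of elliptic curves and abelian varieties with large monodromy, the three conditions are equivalent.*

**Corollary 6.** *Let $E_1,\dots,E_n/k$ be elliptic curves. Assume that $k$ has characteristic zero, or that $k=\overline{\mathbb F}_p$ and the $E_i$ are ordinary. Then $[\mathbb P^1],[E_1],\dots,[E_n]$ are algebraically independent in $K_0(\mathrm{Var}_k)$ if and only if there is a prime $l\ne p$ with $E_i\not\sim_lE_j$ for all $i\ne j$.*

**Remark.** In characteristic zero, let $E$ have endomorphism ring $\mathbb Z$, and let $E^{(m)}$ be its quotient by a cyclic subgroup of order $m$. Then $\mathbb P^1,E,E^{(2)},E^{(4)},E^{(8)},\dots$ have algebraically independent classes, although these elliptic curves all have the same rational cohomology. In contrast, the classes of $\mathbb P^1,E,E^{(2)},E^{(3)}$ are dependent, while any three of them are independent.

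By theorem 3, condition 1) also gives the independence of $\mathbb L,[X_1],\dots,[X_n]$ for any smooth projective connected $X_i$ with Albanese variety $A_i$.

### 3.2. Galois lattices

**Theorem 7.** *Let each of $B_1,\dots,B_m$ be a non-supersingular elliptic curve or a non-zero abelian variety with large monodromy. If $l\neq p$ and $B_i\not\sim_lB_j$ for $i\ne j$, then $\lambda,h(B_1),\dots,h(B_m)$ are algebraically independent in $R_l$.*

Put $F=\overline{\mathbb Q}_l$ and let $F^\circ$ be its valuation ring. Let $c$ run through the isogeny classes of the $B_j$, and write $j\in c$ if $B_j$ belongs to $c$. Choose a representative $D_c$ and put $V_c=H^1(D_c,\mathbb Q_l)$.

After choosing isogenies, $M_j=H^1(B_j,\mathbb Z_l)$ is a lattice in $V_c$. It defines a norm $\|\cdot\|_j$ on $V_{c,F}$ with unit ball $M_j\otimes F^\circ$. Since $\mathrm{End}(D_c)\otimes\mathbb Q$ is dense in $\mathrm{End}(D_c)\otimes\mathbb Q_l$, the hypothesis gives
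$$M_i\neq aM_j\quad\text{for distinct }i,j\in c\text{ and }a\in(\mathrm{End}(D_c)\otimes\mathbb Q_l)^*.\tag{1}$$

Call $c$ *large* if $D_c$ has large monodromy, and then put $H_c=\mathrm{Sp}(V_{c,F})$. Otherwise call $c$ *CM*. In that case $K_c=\mathrm{End}(D_c)\otimes\mathbb Q$ is an imaginary quadratic field, with eigenvectors $e_c,\bar e_c\in V_{c,F}$. We let $H_c=\mathbb G_m$ act on these with weights $1,-1$. Put $H=\prod_cH_c$.

**Lemma 8.** *For every sufficiently large finitely generated $k_0\subset k$, the Zariski closure $G$ of the image of Galois in $\prod_c\mathrm{GL}(V_{c,F})\times\mathrm{GL}(F(-1))$ contains $H\times1$.*

*Proof.* Let $\mathfrak g=\mathrm{Lie}\,G$ and $\mathfrak g'=[\mathfrak g,\mathfrak g]$. Then $\mathfrak g'$ acts trivially on the CM factors and on $F(-1)$, and maps onto $\mathrm{Lie}\,H_c$ for large $c$.

Suppose that it does not map onto $\mathrm{Lie}\,H_c\times\mathrm{Lie}\,H_{c'}$ for two distinct large classes. Its image is then the graph of an isomorphism. Automorphisms of symplectic Lie algebras are inner, so there is a $\mathfrak g'$-linear isomorphism $\theta:V_{c,F}\to V_{c',F}$. For $x\in\mathfrak g$, the operator $\theta x\theta^{-1}-x$ commutes with $\mathfrak g'$ and is therefore a scalar. Its trace is zero, since both determinants are the same power of the cyclotomic character. Thus $\theta$ is $\mathfrak g$-linear.

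By the theorem of Tate, Zarhin, Mori and Faltings, the maps between $V_c$ and $V_{c'}$ commuting with an open subgroup of Galois are spanned by homomorphisms of abelian varieties. So $c=c'$, a contradiction. A subalgebra of a product of simple Lie algebras which surjects onto every factor and every pair of factors is the whole product [Ri, p. 790]. Hence $G$ contains $H_c$ for all large $c$.

The CM curves are defined over a number field or a finite field, and the fields $K_c$ are pairwise distinct. Take a Frobenius element at which they are all ordinary, and replace it by a power lying in the image of Galois. Let $\pi_c\in K_c$ be its eigenvalue on $e_c$ and $Q=\pi_c\bar\pi_c$ its eigenvalue on $F(-1)$. In $\overline{\mathbb Q}^*\otimes\mathbb Q$, the elements $Q$ and $\pi_c/\bar\pi_c$ are non-zero eigenvectors for distinct characters of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Therefore $Q$ and the $\pi_c$ are multiplicatively independent.

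It follows that $G$ contains elements acting trivially on $F(-1)$ and with arbitrary non-zero eigenvalues on the $e_c$. Their components in the large factors are symplectic, and can be removed by the first part of the proof. ∎

**Proof of theorem 7.** Suppose there is a non-trivial relation. Separating its positive and negative coefficients gives, over some $k_0$, an isomorphism between two direct sums of monomials in $\mathbb Z_l(-1)$ and the $M_j$. There are no non-zero maps between monomials of different Frobenius weights, so we may assume that they all have the same weight. Each is then determined by its exponents $n=(n_j)$ in the $M_j$.

Put $\Lambda_n=\bigotimes_jM_j^{\otimes n_j}$. By lemma 8 we obtain an isomorphism
$$\bigoplus_{n\in I}\Lambda_n^{\oplus a_n}\simeq\bigoplus_{n\in I'}\Lambda_n^{\oplus a_n}\tag{2}$$
which is $H$-equivariant over $F$. Here $a_n>0$, and $I,I'$ are disjoint and non-empty. We shall find an element of $I\cap I'$.

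Put $d_c(n)=\sum_{j\in c}n_j$. Among the vectors $d(n)$ with $n\in I\cup I'$, choose one, $d$, which is maximal for the componentwise order. For a family $v=(v_c)$ of non-zero vectors $v_c\in V_{c,F}$, indexed by the large classes, put
$$w(v)=\bigotimes_{c\text{ large}}v_c^{\otimes d_c}\otimes\bigotimes_{c\text{ CM}}e_c^{\otimes d_c}.$$
These vectors span an irreducible $H$-module $W$, a tensor product of symmetric powers and characters. Its highest weight occurs in $\Lambda_{n,F}$ only if $d(n)\ge d$, and occurs once if $d(n)=d$.

Let $\Lambda$ be the lattice (2) and $U=\mathrm{Hom}_H(W,\Lambda_F)$. Each side of (2) decomposes $U\ne0$ into lines, one for each summand with $d(n)=d$. Such a line is spanned by the natural inclusion $\iota_n:W\to\Lambda_{n,F}$.

Let $s=(s_c)$ be indexed by the CM classes, with $0\le s_c\le d_c$. For the torus $\prod_{c\text{ CM}}H_c$, let $\Lambda_F^s$ be the sum of the weight spaces of weights $(d_c-2i_c)$, where $0\le i_c\le s_c$ and not all $i_c$ vanish. Define a norm on $U$ by
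$$\|\phi\|_{v,s}=\mathrm{dist}\big(\phi(w(v)),\Lambda_F^s\big),$$
the distance being measured by the lattice $\Lambda$. Both decompositions of $U$ are orthogonal for all these norms.

*Claim: there are $n\in I$ and $n'\in I'$ with $d(n)=d(n')=d$ such that $\|\iota_n\|_{v,s}/\|\iota_{n'}\|_{v,s}$ is independent of $(v,s)$.*

Let $u$ span a line of the first decomposition, and write $u=\sum z_b$ according to the second. Let $t_bu$ be the projection of $z_b$ to $Fu$ along the first decomposition. As $\sum t_b=1$, some $|t_b|\geq1$. For this $b$ and each of our norms,
$$\|u\|\ge\|z_b\|\ge|t_b|\,\|u\|\ge\|u\|.$$
This proves the claim.

Next we compute the norms. Let $c$ be CM and $j\in c$, and let $\mathbb Z_l[\omega_j]\subset K_c\otimes\mathbb Q_l$ be the order of all elements preserving $M_j$. The element $\omega_j$ is not scalar on $M_j/lM_j$, so $M_j$ is free over this order on one generator $y_j$. Let $\omega_j',\omega_j''$ be the eigenvalues of $\omega_j$ on $e_c,\bar e_c$, and put
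$$\epsilon_j=\omega_j'-\omega_j'',\qquad x_j=(\omega_j-\omega_j'')y_j\in Fe_c.$$
Then $x_j,y_j$ is a basis of $M_j\otimes F^\circ$, the $e_c$-component of $y_j$ is $x_j/\epsilon_j$, and $0<|\epsilon_j|\le1$. Since $\epsilon_j^2$ is the discriminant, $|\epsilon_j|$ determines the order. By (1), the $|\epsilon_j|$ for $j\in c$ are pairwise distinct.

In $\bigotimes_{j\in c}M_j^{\otimes n_j}\otimes F^\circ$, the sublattice lying in weights $d_c,d_c-2,\dots,d_c-2s_c$ has as a basis the monomials in the $x_j,y_j$ with at most $s_c$ factors $y_j$. Projecting this basis to the top weight gives
$$\|\iota_n\|_{v,s}=\prod_{c\text{ large}}\prod_{j\in c}\|v_c\|_j^{n_j}\cdot\prod_{c\text{ CM}}\Big(\Pi_{c,n}(s_c)\prod_{j\in c}\|e_c\|_j^{n_j}\Big).\tag{3}$$
Here $\Pi_{c,n}(s_c)$ is the product of the $s_c$ smallest terms of the list in which each $|\epsilon_j|$, $j\in c$, appears $n_j$ times.

Take $n,n'$ as in the claim. For a CM class $c$, varying $s_c$ in (3) shows that the two lists agree. So $n_j=n'_j$ for $j\in c$.

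Now let $c$ be large, and suppose that $J=\{j\in c:n_j\ne n_j'\}$ is non-empty. By (3), the function $\prod_{j\in J}\|\cdot\|_j^{n_j-n'_j}$ is constant on $V_{c,F}\setminus0$. Fix $0\ne v_0\in V_c$ and rescale the lattices so that $\|v_0\|_j=1$ for all $j\in J$. They remain distinct by (1).

Choose $j\in J$ with $M_j$ maximal for inclusion. Since $F^\circ$ has infinite residue field, there is $u\in M_j\otimes F^\circ$ lying in no $M_i\otimes F^\circ$ with $i\in J\setminus\{j\}$. For $z\in F$ with $|z|>1$ sufficiently close to $1$, we have
$$\|u+zv_0\|_j=|z|,\qquad\|u+zv_0\|_i=\|u\|_i\quad(i\in J\setminus\{j\}).$$
So the function is not constant, a contradiction. Hence $n=n'$, contrary to $I\cap I'=\emptyset$. ∎

### 3.3. Permutation modules and isogenies

A *generic measure* is a ring homomorphism $\mu:K_0(\mathrm{Var}_k)\to\Omega$ to an algebraically closed field of characteristic zero such that $q:=\mu(\mathbb L)$ is transcendental. We call it *perfect* if it factors through $K_0^{uh}(\mathrm{Var}_k)$. We abbreviate $\mu([X])$ to $\mu(X)$.

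**Lemma 9.** *i) If $\mathbb L,x_1,\dots,x_n$ are algebraically independent in $K_0(\mathrm{Var}_k)$, then so are their values under some generic measure.*

*ii) If all generic measures vanish on $x$, then $P(\mathbb L)x^N=0$ for some $0\ne P\in\mathbb Z[t]$ and $N\ge1$.*

*Both assertions also hold for $K_0^{uh}(\mathrm{Var}_k)$ and perfect generic measures.*

*Proof.* For i), invert the non-zero elements of $\mathbb Z[\mathbb L,x_1,\dots,x_n]$ and choose a maximal ideal in the resulting non-zero ring. For ii), invert the non-zero elements of $\mathbb Z[\mathbb L]$. The image of $x$ then lies in every prime ideal. ∎

Let a finite group $G$ act on a quasi-projective variety $U$. For a finite $G$-set $S$ put $U_S=(U\times S)/G$. If $p>1$, put $\mathcal O=\mathbb Z[1/p,\zeta_p]$. The next proposition extends the argument of Ganz presented in [BL, §2]. The calculation of classes of tori on which it rests goes back to Rökaeus [Ro].

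**Proposition 10.** *Let $\mu$ be a generic measure. Then $\mu(U_S)=\mu(U_{S'})$ in each of the following cases.*

*i) The action on $U$ is free, and $\mathbb Z[S]\simeq\mathbb Z[S']$ as $G$-modules.*

*ii) We have $p>1$, the measure is perfect, and $\mathcal O[S]\simeq\mathcal O[S']$ as $G$-modules.*

*Proof.* Let $B(G)$ be the Burnside ring. The marks $m_I(S)=|S^I|$, for subgroups $I$ up to conjugacy, identify $B(G)\otimes\Omega$ with a product of copies of $\Omega$. Define $Q_S^G\in B(G)[t]$, for all $G$ and by induction on $|S|$, through
$$\sum_J\mathrm{Ind}_{G_J}^G\,Q_J^{G_J}=t^{|S|}.$$
Here $J$ runs through representatives for the orbits of subsets of $S$, and $G_J$ is the stabilizer. Applying $m_I$ turns the left side into a sum over the $I$-stable subsets. By induction,
$$m_I(Q_S^G)=\prod_{O\in I\backslash S}(t^{|O|}-1)=t^{|S|}-|S^I|\,t^{|S|-1}+\cdots.\tag{4}$$

Assume that the action is free. Let $\rho:B(G)\otimes\Omega\to\Omega$ be the linear map with $\rho(S)=\mu(U_S)$. The vector bundle $(U\times\mathbb A^S)/G$ over $U/G$ has class $\mathbb L^{|S|}[U/G]$. Stratifying it by the set of non-zero coordinates reproduces the recursion. Hence
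$$\rho(Q_S^G(q))=\mu\big((U\times\mathbb G_m^S)/G\big).$$

In case i) the tori $\mathbb G_m^S$ and $\mathbb G_m^{S'}$ are equivariantly isomorphic, so $\rho$ kills $\Delta=Q_S^G(q)-Q_{S'}^G(q)$. Replacing $U$ by its product with any finite $G$-set, we see that $\rho$ kills the ideal generated by $\Delta$. Since $q$ is transcendental, (4) shows that $m_I(\Delta)\ne0$ whenever $|S^I|\ne|S'^I|$. So $[S]-[S']$ belongs to this ideal, proving i).

In case ii), replace $S,S'$ by $p-1$ disjoint copies of themselves. By restriction of scalars we then have $\mathbb Z[1/p][S]\simeq\mathbb Z[1/p][S']$. The two tori are thus linked by an equivariant isogeny of $p$-power degree. This is a universal homeomorphism, so the same proof applies if the action is free.

In general, stratify $U$ by conjugacy classes of stabilizers. Let $U(I)$ be the locus with stabilizer $I$, and let $N(I)$ be the normalizer. Up to universal homeomorphism, the corresponding stratum of $U_S$ is
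$$(U(I)\times S/I)/(N(I)/I).$$
The group $N(I)/I$ acts freely on $U(I)$. Taking $I$-coinvariants gives $\mathcal O[S/I]\simeq\mathcal O[S'/I]$, so the free case applies. ∎

For a prime $r$ put $\Gamma_r=\mathbb F_r^2$, and consider the $\Gamma_r$-sets
$$X_r=\Gamma_r\sqcup\{r\text{ fixed points}\},\qquad Y_r=\coprod_{D\subset\Gamma_r\text{ a line}}\Gamma_r/D.$$
Their permutation modules are isomorphic over $\mathbb Z[1/r]$. Indeed, each is the sum of $r+1$ trivial modules and the augmentation ideals of the groups $\Gamma_r/D$. For a $\Gamma_r$-variety $U$ put
$$\beta_r(U)=[U_{X_r}]-[U_{Y_r}]=[U]-\sum_D[U/D]+r[U/\Gamma_r].$$
Proposition 10, ii) gives
$$\mu(\beta_p(U))=0\quad\text{if }p>1\text{ and }\mu\text{ is perfect.}\tag{5}$$

**Theorem 11.** *For every generic measure $\mu$ there is a prime $l\ne p$ such that $\mu(A)=\mu(B)$ whenever the abelian varieties $A,B$ are linked by an isogeny of degree prime to $lp$. If $\mu$ is perfect, this holds whenever $A\sim_lB$.*

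*Proof.* Let $r\ne r'$ be primes. Choose a two-term complex $\mathbb Z[X_r]\to\mathbb Z[Y_r]$ whose differential is equivariant and invertible over $\mathbb Z[1/r]$. Multiplication by some power of $r$ is then equivariantly null-homotopic. Choose a similar complex for $r'$. The tensor product of the two is contractible, so its even and odd parts are isomorphic $\Gamma_r\times\Gamma_{r'}$-modules. This is Ganz's isomorphism [BL, lemma 2.1].

By proposition 10, i), for free actions on $U$ and $U'$ we have
$$\mu(\beta_r(U))\,\mu(\beta_{r'}(U'))=0.$$
Thus there is at most one prime $r$ such that $\mu(\beta_r(U))\ne0$ for some free action. Let $l$ be this prime if it exists and differs from $p$. Otherwise choose any $l\ne p$.

Let $A\to B$ be an étale isogeny of prime degree $r\ne l$. We allow $r=p$ only if $\mu$ is perfect. The square of the kernel is $\Gamma_r$, acting freely on $A\times A$. The group $\mathrm{SL}_2(\mathbb Z)$ acts on $A\times A$ and permutes the lines of $\Gamma_r$ transitively. So the quotient by any line is isomorphic to $A\times B$. By the choice of $l$ and (5),
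$$0=\mu(\beta_r(A\times A))=(\mu(A)-\mu(B))(\mu(A)-r\mu(B)).$$

An isogeny as in the theorem is a composite of such isogenies and, in the perfect case, a purely inseparable one. Therefore $\mu(A)=a\mu(B)$ for an integer $a\ge1$. An isogeny of the same kind in the opposite direction gives $\mu(B)=b\mu(A)$ with an integer $b\ge1$. Either both values vanish or $a=b=1$. ∎

### 3.4. Supersingular curves

In this subsection $p>1$, and curves are smooth, projective and connected. A curve is supersingular if its Jacobian is.

**Theorem 12.** *Let $C/k$ be a curve of genus $g\ge1$. Then $[\mathbb P^1]$ and $[C]$ are algebraically dependent in $K_0^{uh}(\mathrm{Var}_k)$ if and only if $C$ is supersingular. In that case there are $0\ne P\in\mathbb Z[t]$ and $N\ge1$ with*
$$P(\mathbb L)\cdot\big(([C]-[\mathbb P^1])^2-4g^2\,\mathbb L\big)^N=0.$$

For $g=1$ the expression in the outer parentheses is, up to a constant, the one whose vanishing is left undecided at the end of [Na].

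Fix a perfect generic measure $\mu$, and put $Z_X^\mu(t)=\sum_n\mu(\mathrm{Sym}^nX)t^n$. If $C$ has Jacobian $J$, then $[\mathrm{Sym}^nC]=[J][\mathbb P^{n-g}]$ for $n\ge2g-1$. As in [Ka], it follows that
$$Z_C^\mu(t)=\frac{\prod_{i=1}^e(1-\alpha_it)}{(1-t)(1-qt)},\qquad\mu(J)=\prod_{i=1}^e(1-\alpha_i),\tag{6}$$
with $e\le2g$ and $\alpha_i\in\Omega^*$.

**Lemma 13.** *There are a supersingular curve $C_0$ of genus $g_0\ge1$ and an element $\delta\in\Omega$ with $\delta^2=q$ such that the numerator in (6) for $C_0$ is $(1-\delta t)^{2g_0}$.*

*Proof.* We imitate the calculation with Gauss sums in [DH]. Put $f(x)=x^2$ for odd $p$ and $f(x)=x^3$ for $p=2$. Let $C_0$ be the smooth completion of the affine curve $C_0'$ given by $y^p-y=f(x)$. It is supersingular and has one point at infinity. Its genus is $(p-1)/2$ for odd $p$ and $1$ for $p=2$.

For a function $\varphi$ on $\mathbb A^n$ put
$$\mathcal E(\varphi)=\big(\mu(\{y^p-y=\varphi\})-q^n\big)/(p-1).$$
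Adding an unused variable multiplies $\mathcal E$ by $q$. For new variables $u,v$ we have $\mathcal E(\varphi+u)=0$. Separating $u=0$ from $u\ne0$ gives $\mathcal E(\varphi+uv)=q\,\mathcal E(\varphi)$.

Let $\Sigma$ be $\mathfrak S_n$ or the trivial group, and let $G=\mathbb F_p^n\rtimes\Sigma$ act on $U=(C_0')^n$. Consider three $G$-sets:

- $S=G/\Sigma$;
- $S'=\mathbb F_p^n$, on which the translations act trivially;
- $S''=\mathbb F_p^n\times\mathbb F_p$, on which a translation $b$ acts by $(a,z)\mapsto(a,z+a\cdot b)$.

In the last two, $\Sigma$ permutes the coordinates of $\mathbb F_p^n$. Decompose $\mathcal O[S'']$ into eigenspaces for $z\mapsto z+1$. The trivial eigenspace is $\mathcal O[S']$, and each of the others is isomorphic to $\mathcal O[S]$ by Fourier transform. Thus $\mathcal O[S'']\simeq\mathcal O[S']\oplus\mathcal O[S]^{p-1}$.

The part of $U_{S'}$ belonging to the orbit of $a$ is $\mathbb A^n/\Sigma_a\simeq\mathbb A^n$. The corresponding part of $U_{S''}$ is its cover $y^p-y=\sum a_if(x_i)$, with $y=\sum a_iy_i-z$. Proposition 10, ii) yields
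$$\mu(U/\Sigma)=\sum_{a\in\mathbb F_p^n/\Sigma}\mathcal E\Big(\sum_ia_if(x_i)\ \text{ on }\mathbb A^n/\Sigma_a\Big).\tag{7}$$

Let $p$ be odd and put $\gamma=\mathcal E(x^2)$, so that $\mu(C_0')=q+(p-1)\gamma$. Every non-degenerate binary quadratic form over $k$ is equivalent to $uv$. Hence (7) with $n=2$ and $\Sigma=1$ reads
$$(q+(p-1)\gamma)^2=q^2+2(p-1)q\gamma+(p-1)^2q.$$
So $\gamma^2=q$, and $\mathcal E$ takes the value $\gamma^m$ on every non-degenerate quadratic form in $m$ variables.

Now take $\Sigma=\mathfrak S_n$. Coordinates on $\mathbb A^n/\Sigma_a$ are the elementary symmetric functions of the blocks of variables on which $a$ is constant. The sum of the squares in a block is $e_1^2-2e_2$. Thus $a$ contributes zero to (7) if it repeats a non-zero value. Summing the other contributions gives
$$Z^\mu_{C_0'}(t)=(1+\gamma t)^{p-1}/(1-qt),$$
and we take $\delta=-\gamma$.

Let $p=2$. Then (7) gives $\mathcal E(x^3)^2=\mathcal E(x_1^3+x_2^3)$. Make the radicial substitution $x_2=x_1+s^2$ and replace $y$ by $y+x_1s$. The function becomes $x_1(s+s^4)+s^6$. Each of the four values $s\in\mathbb F_4$ contributes $q$, and their complement contributes zero. So $\mathcal E(x^3)=-2\delta$ with $\delta^2=q$. As $C_0$ is elliptic, its numerator is $1+(\mu(C_0)-1-q)t+qt^2=(1-\delta t)^2$. ∎

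To pass to other curves we use cyclic powers, as in Atiyah's construction of Adams operations [At].

**Lemma 14.** *There is a perfect generic measure $\mu'$ with values in $\Omega$ such that, for all quasi-projective $X$,*
$$Z_X^{\mu'}(t^p)=\prod_{\zeta^p=1}Z_X^\mu(\zeta t).$$

*Proof.* For a quasi-projective variety $Y$ with an action of $\mathbb F_p$, put
$$\tau(Y)=\big(p\,\mu(Y/\mathbb F_p)-\mu(Y)\big)/(p-1).$$
This is additive and invariant under equivariant universal homeomorphisms, and it vanishes on induced varieties $\mathbb F_p\times Y'$. Therefore $\mu'(X)=\tau(X^p)$, with the cyclic action, defines an additive map on $K_0^{uh}(\mathrm{Var}_k)$ with $\mu'(1)=1$.

Let $\Gamma_p$ act on $X^p\times Y^p$. After reindexing the factors of $Y^p$, its quotient by any of the $p-1$ non-coordinate lines is $(X\times Y)^p/\mathbb F_p$. So (5) says
$$xy+p\bar x\bar y=\bar xy+x\bar y+(p-1)z,$$
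where $x,\bar x,y,\bar y,z$ are the measures of $X^p$, $X^p/\mathbb F_p$, $Y^p$, $Y^p/\mathbb F_p$ and $(X\times Y)^p/\mathbb F_p$. This is equivalent to $(p\bar x-x)(p\bar y-y)=(p-1)(pz-xy)$. Hence $\mu'$ is multiplicative.

Let $\mathfrak S_N$ act on $U=X^N$ and on $S=\mathbb F_p^N$, and let $S_j\subset S$ be the set of vectors with coordinate sum $j$. We have
$$U_S=\coprod_{n_0+\dots+n_{p-1}=N}\ \prod_{a\in\mathbb F_p}\mathrm{Sym}^{n_a}X,$$
and $U_{S_j}$ is the part where $\sum an_a=j$. Since $S_j\simeq S_1$ for $j\ne0$, the coefficient of $t^N$ in $\prod_\zeta Z^\mu_X(\zeta t)$ is
$$\mu(U_{S_0})-\mu(U_{S_1})=\big(p\,\mu(U_{S_0})-\mu(U_S)\big)/(p-1).$$

Let $\mathbb F_p$ act on $S$ by adding constant vectors. Fourier transform gives $\mathcal O[S_0]\simeq\mathcal O[S/\mathbb F_p]$. By proposition 10, ii), the coefficient therefore equals $\tau(U_S)$. The action on $U_S$ permutes the pieces freely, except for the one with all $n_a=N/p$. So $\tau(U_S)$ is $\mu'(\mathrm{Sym}^{N/p}X)$ if $p$ divides $N$, and zero otherwise.

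This proves the formula. Taking $X=\mathbb A^1$ gives $\mu'(\mathbb L)=q^p$, so $\mu'$ is generic. ∎

As in [Na], we also need the theorem of Skolem, Mahler and Lech [Le]. We use it in the following form. If $y_1,\dots,y_r\in\Omega^*$ and no ratio $y_i/y_j$ with $i\ne j$ is a root of unity, then a non-trivial linear combination of the sequences $y_i^m$ vanishes for only finitely many $m$.

**Proof of theorem 12.** Let $C$ be supersingular, with Jacobian $J$, and let $J_0$ be the Jacobian of $C_0$. For supersingular abelian varieties $Z,Z'$ and $l\ne p$ one has
$$\mathrm{Hom}(Z,Z')\otimes\mathbb Z_l=\mathrm{Hom}_{\mathbb Z_l}(T_lZ,T_lZ').$$
So $Z\sim_lZ'$ if they have the same dimension. By theorem 11, every perfect generic measure $\nu$ satisfies
$$\nu(Z)^{g_0}=\nu(J_0)^{\dim Z}.\tag{8}$$

Apply lemma 14 to $\mu$ a total of $j$ times. This raises the $\alpha_i$ in (6), and the $\delta$ of lemma 13, to the power $p^j$. Hence (8) for $Z=J$ gives
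$$\prod_{i=1}^e(1-\alpha_i^m)^{g_0}=(1-\delta^m)^{2gg_0}\qquad(m=1,p,p^2,\dots).\tag{9}$$

Write the group generated by $\delta$ and the $\alpha_i$ as a product of a finite group of order $M$ and a free abelian group $\Gamma$. Accordingly, let $\alpha_i=\zeta_ix_i$ and $\delta=\zeta x$. Then $x\ne1$. Choose a residue class $a$ modulo $M$ containing infinitely many powers of $p$. Expanding (9) and applying the theorem just quoted, we get
$$\prod_{i=1}^e(1-\zeta_i^a[x_i])^{g_0}=(1-\zeta^a[x])^{2gg_0}$$
in the factorial ring $\Omega[\Gamma]$.

Each binomial here is non-zero and square-free, and the one on the right is not a unit. Since $e\le2g$, comparing multiplicities shows that $e=2g$ and that all the binomials are associated. Hence $x_i=x^{\pm1}$. Comparing the lowest powers of $[x]$ on the two sides gives $x_i=x$ for all $i$.

So $\alpha_i=\xi_i\delta$ with roots of unity $\xi_i$. As $\delta$ is transcendental, (9) for $m=1$ forces $\xi_i=1$. By (6) we obtain $\mu(C)=1+q-2g\delta$. Thus every perfect generic measure kills $([C]-[\mathbb P^1])^2-4g^2\mathbb L$, and lemma 9, ii) gives the asserted relation.

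Conversely, let $C$ be non-supersingular. By theorem 3 it suffices to exclude a non-trivial relation between $\lambda$ and $h(C)$, which we may take to be weighted homogeneous. Spread $C$ out over a variety over a finite field, with function field so large that the relation holds there. The supersingular locus is closed, so some closed fibre, over $\mathbb F_Q$ say, is non-supersingular.

Let $\pi_i$ be its Frobenius eigenvalues. Taking traces in the relation shows that the linear recurrence sequence $\sum_i(\pi_i/\sqrt Q)^m$ assumes only finitely many values. It is therefore eventually periodic, so all $\pi_i/\sqrt Q$ are roots of unity. This means that the fibre is supersingular, a contradiction. ∎

### 3.5. End of the proofs

**Proof of theorem 5.** The implication $1)\Rightarrow2)$ is theorem 3.

Assume 2). By lemma 9 there is a perfect generic measure $\mu$ such that $q,\mu(A_1),\dots,\mu(A_n)$ are algebraically independent. Let $l$ be the prime given by theorem 11. A relation as in definition 4 implies
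$$\mu(Z)\prod\mu(A_i)^{a_i}=\mu(Z')\prod\mu(A_i)^{b_i}.$$
The values $\mu(Z),\mu(Z')$ are non-zero and algebraic over $\mathbb Q(q)$. For $p=1$ they equal $1$, and for $p>1$ this follows from (8) and lemma 13. Hence $a_i=b_i$ for all $i$, which proves 3).

Finally assume 3), and that the $A_i$ are products as in the theorem. Let $B_1,\dots,B_m$ represent their non-supersingular factors up to $\sim_l$, and write
$$A_i\sim_lZ_i\times\prod_jB_j^{m_{ij}}$$
with $Z_i$ supersingular. By $l$-independence, the matrix $(m_{ij})$ has rank $n$. For $p=1$, condition 1) now follows from theorem 7.

For $p>1$, let $\sigma\in R_l$ be the class of the rank one lattice on which the geometric Frobenius of $\mathbb F_{p^2}$ acts by $p$. Then $\sigma^2=\lambda$ and $h(Z_i)=2\dim(Z_i)\,\sigma$. The elements $\sigma,h(B_1),\dots,h(B_m)$ are algebraically independent. Indeed, a relation multiplied by its conjugate under $\sigma\mapsto-\sigma$ would contradict theorem 7. In the polynomial ring they generate, $\sigma^2$ and the linear forms
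$$h(A_i)=2\dim(Z_i)\,\sigma+\sum_jm_{ij}h(B_j)$$
are algebraically independent. This is 1). ∎

**Proof of corollary 6.** Sufficiency follows from theorems 7 and 3.

For necessity, choose a generic measure with algebraically independent values on $\mathbb L$ and the $E_i$, and let $l$ be as in theorem 11. It suffices to show that $E_i\sim_lE_j$ implies the existence of an isogeny of degree prime to $lp$. For $p=1$ there is nothing to prove.

For isogenous ordinary curves over $\overline{\mathbb F}_p$, the map
$$\mathrm{Hom}(E_i,E_j)\otimes\mathbb Z_p\to\mathrm{Hom}(E_i[p^\infty],E_j[p^\infty])$$
is injective with torsion-free cokernel, and both sides have rank two. It is therefore bijective. The two $p$-divisible groups are isomorphic, so there is an isogeny of degree prime to $p$. The Chinese remainder theorem in $\mathrm{Hom}(E_i,E_j)$ then gives one of degree prime to $lp$. ∎

**Remark.** Two questions are not settled here. First, we do not know whether 2) implies 1) in theorem 5 for arbitrary abelian varieties, nor whether the analogous implication holds for arbitrary curves.

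Second, theorem 12 does not decide Naumann's question in $K_0(\mathrm{Var}_k)$ itself. It shows that the independence he expected for $\mathbb P^1$ and a supersingular elliptic curve cannot be detected by any measure invariant under universal homeomorphisms. Under resolution of singularities, this independence follows from the Hodge measure of [ASS]. An announced proof of resolution is mentioned in [PS, remark 2].
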